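\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
{\Large\bf The Dirac operator with a singular potential:\\ sharp conditions for the basis property}

\medskip
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

We study the Dirac operator on $[0,\pi]$ whose potential is a complex measure without atoms or a distribution. For regular boundary conditions, the theorem on Riesz bases with parentheses, known for summable potentials, is extended to such measures and to all uniformly form-bounded distributions. Strongly regular conditions give an ordinary Riesz basis if the Fourier coefficients of the potential are $o(1/\log|m|)$ or, more generally, if they tend to zero and their quadratic means over $N$ consecutive indices are $o(1/\log N)$. In the last condition $o$ cannot be replaced by $O$. For measure potentials, summable ones included, regularity of the boundary conditions is proved to be necessary, even for a conditional basis with parentheses of arbitrary size.

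\medskip
Keywords: \textit{Dirac operator, regular boundary conditions, singular potential, Riesz basis, bilinear Hilbert transform.}

\section*{Introduction and notation}

Let $L=L_{Q,U}$ be the operator in $\mathbb H=L_2[0,\pi]\oplus L_2[0,\pi]$ defined by
\[
l_Q(y)=-i\sigma y'+Qy,\qquad U(y)=U_0y(0)+U_\pi y(\pi)=0,\qquad \sigma=\diag(1,-1).
\]
Here $Q$ is a complex $2\times2$ potential and the $2\times4$ matrix $(U_0\ U_\pi)$ has rank two. A constant unitary substitution brings $l_Q$ to the form $-By'+Qy$ used in \cite{SS}.

For $Q\in L_2$, Djakov and Mityagin \cite{DM} proved that the root functions form a Riesz basis when $U$ is strongly regular, and a Riesz basis with parentheses when $U$ is regular. Savchuk and Shkalikov \cite[Theorem 4.9]{SS} obtained both statements for $Q\in L_1$. The strongly regular case was settled independently by Lunyov and Malamud \cite{LM1}. Other proofs and versions for $n\times n$ systems, again with summable coefficients, are in \cite{SSa,Sh,LM2}. Recently Mityagin and Siegl \cite{MS} went beyond $L_1$. They treated the Dirichlet conditions and distributions with Fourier coefficients $O(|m|^{-a})$, $a>0$, and suggested that coefficients in $\ell_p$, $p<\infty$, should suffice.

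Less is known about the converse. For scalar differential operators, Minkin \cite{Mi} showed that an unconditional basis of root functions forces regularity, provided the multiplicities of the eigenvalues are bounded. The difficulty caused by unbounded multiplicities is described in \cite[\S5]{Ma}. For the Dirac operator with irregular conditions the root functions can be complete \cite{MO,LM3}, so the question of a basis is a real one.

Our aim is to find how far the theorem of \cite{SS} extends, in the potential and in the boundary conditions. There are three results.

\begin{enumerate}
\item For every regular $U$, the root functions form a Riesz basis with parentheses of bounded size if $Q$ is a measure without atoms or a uniformly form-bounded distribution. Both conclusions of \cite[Theorem 4.9]{SS} hold in full for measures whose Fourier transform vanishes at infinity, and for distributions whose Fourier coefficients lie in some $\ell_p$, $p<\infty$, or are $o(1/\log|m|)$ (Theorem \ref{main} and Corollary \ref{explicit}). This contains the basis theorems of \cite{SS} and \cite{MS} and confirms the suggestion made in \cite{MS}.
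\item The logarithmic threshold is exact. It suffices that the coefficients tend to zero and that their quadratic means over $N$ consecutive indices be $o(1/\log N)$. With $O(1/\log N)$ the theorem is false, and it is also false for coefficients $O(\log^{-a}|m|)$ with any $a<1$ (Theorem \ref{sharp}).
\item If $Q$ is summable, or is a measure without atoms, then the root functions form a basis with parentheses \emph{if and only if} $U$ is regular (Corollary \ref{criterion}). Nothing is assumed about unconditional convergence, multiplicities or the size of the parentheses.
\end{enumerate}

We do not treat measures with atoms. We also leave open the pointwise borderline between $o(1/\log|m|)$ and $O(\log^{-a}|m|)$, $a<1$.

The weighted Fourier setting for distributions follows \cite{DM,MS}. The new ingredient there is the Lacey--Thiele theorem on the bilinear Hilbert transform \cite{LT}, whose connection with Hankel matrices was observed by Bonami and Bruna \cite{BB}. The Bessel estimate for measures adapts an argument of \cite{SS}, and the choice of contours is in the spirit of Markus and Matsaev \cite{MM}. Necessity is proved by following the approximate kernel of $L-i\tau$ as $\tau\to\infty$.

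We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of a Hilbert space, $|\cdot|$ for the norms of finite vectors and matrices, $\la k\ra=1+|k|$, and $R(\lambda)=(L-\lambda)^{-1}$. The root functions of $L$ form a \emph{basis with parentheses} if there are finite-dimensional subspaces $H_n\subset\mathfrak D(L)$ with $LH_n\subset H_n$ such that every $f\in\mathbb H$ has a unique convergent expansion $f=\sum f_n$, $f_n\in H_n$. The numbers $\dim H_n$ are the \emph{sizes} of the parentheses. If also $\|f\|^2\asymp\sum\|f_n\|^2$, we speak of a \emph{Riesz} basis with parentheses. Constants $C,c>0$ may change from line to line.

\section{Auxiliary results}

{\bf 1.1.} The first class of potentials is described by the following conditions.

\smallskip
\noindent(M) The entries of $Q$ are finite complex measures on $[0,\pi]$ without atoms.

\noindent(M$_0$) Condition (M) holds, and the Fourier transforms of the off-diagonal entries tend to zero at infinity.

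\smallskip
\noindent Summable potentials satisfy (M$_0$), and so do many singular measures. Under (M), the relation $Ly=f$ means that $y$ is continuous and of bounded variation, $U(y)=0$, and $-i\sigma\,dy+dQ\,y=f\,dx$ with $f\in\mathbb H$.

If the Fourier transform of a measure $\mu$ vanishes at infinity, then
\begin{equation}\label{raj}
\int\varphi(t)e^{i\xi t}\,d\mu(t)\to0\qquad(\xi\to\pm\infty)
\end{equation}
uniformly for $\varphi$ in a compact subset of $L_1(|\mu|)$. This well-known fact is clear for trigonometric polynomials $\varphi$ and follows in general by density.

The substitution $y=\diag(e^{-iQ_{11}[0,x]},e^{iQ_{22}[0,x]})\tilde y$ removes the diagonal of $Q$. It multiplies the other entries by continuous functions and the columns of $U_\pi$ by nonzero numbers. So it preserves (M) and (M$_0$), and from now on we take
\[
Q=\begin{pmatrix}0&q_1\\q_2&0\end{pmatrix}.
\]
The unitary map $y\mapsto u$, $u(x)=(y_1(x),y_2(\pi-x))^t$, turns $l_Q$ and $U$ into
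\begin{equation}\label{fold}
-iu'(x)+W(x)u(\pi-x),\qquad A_0u(0)+A_\pi u(\pi).
\end{equation}
Here $W(x)$ is off-diagonal with entries $W_{12}=q_1(x)$, $W_{21}=q_2(\pi-x)$. The matrix $A_0$ consists of the first column of $U_0$ and the second column of $U_\pi$. The matrix $A_\pi$ consists of the first column of $U_\pi$ and the second column of $U_0$.

The conditions are \emph{regular} if $A_0$ and $A_\pi$ are invertible. They are \emph{strongly regular} if, in addition, $S=-A_\pi^{-1}A_0$ has two different eigenvalues. These are the usual notions. As in \cite{SS}, strong regularity refers to the conditions obtained after the diagonal of $Q$ has been removed. The reflection $u(x)\mapsto u(\pi-x)$ turns $-L$ into an operator of the same form \eqref{fold} with $A_0$ and $A_\pi$ interchanged.

\medskip
{\bf 1.2.} Fix $\alpha\ge1$ and put $\Omega=\{z:|\Re z|<2,\ |\Im z|<\alpha+1\}$.

\begin{Lemma}\label{segments}
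Let $d_n$, $n\in\mathbb Z$, be analytic and uniformly bounded in $\Omega$, and let $\inf_n|d_n(i\alpha)|>0$. Then there are $c>0$ and $t_n\in[\frac12,\frac32]$ such that $|d_n(t_n+is)|\ge c$ for $|s|\le\alpha$.
\end{Lemma}
\begin{proof}
Otherwise $\max_t\min_s|d_n(t+is)|\to0$ along some sequence of indices. By Montel's theorem a subsequence converges locally uniformly to a function $d\not\equiv0$. This function has finitely many zeros in $[\frac12,\frac32]+i[-\alpha,\alpha]$. Hence some vertical segment is free of them, a contradiction.
\end{proof}

Given numbers $t_n\in[\frac12,\frac32]$, let $\Gamma_n$ be the boundary of the rectangle
\[
2n-2+t_{n-1}<\Re\lambda<2n+t_n,\qquad|\Im\lambda|<\alpha,
\]
and let $P_n=-\frac1{2\pi i}\int_{\Gamma_n}R(\lambda)\,d\lambda$. The next criterion is standard.

\begin{Lemma}\label{riesz}
Let $L$ be a densely defined operator with compact resolvent. Suppose that
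\begin{itemize}
\item[(a)] $\|R(\lambda)\|\le C|\Im\lambda|^{-1}$ for $|\Im\lambda|\ge\alpha$;
\item[(b)] $\|R(\lambda)\|\le C$ on all the contours $\Gamma_n$;
\item[(c)] $\sum_n|(P_nf,g)|\le C\|f\|\|g\|$ for all $f,g$.
\end{itemize}
Then the ranges of the $P_n$ form a Riesz basis with parentheses.
\end{Lemma}
\begin{proof}
If $g$ is orthogonal to all these ranges, then $(R(\lambda)f,g)$ is entire for each $f$. By (a), (b), the maximum principle and Liouville's theorem it vanishes, so $g=0$. By (c), all finite sums $\sum\pm P_n$ are uniformly bounded. Hence $\sum P_nf$ converges to $f$ unconditionally, and averaging over the signs gives $\|f\|^2\asymp\sum\|P_nf\|^2$.
\end{proof}

{\bf 1.3.} We use the following case of the theorem of Lacey and Thiele \cite{LT}: \emph{for Schwartz functions $F,H$ on $\mathbb R$,}
\begin{equation}\label{LT}
\int_{\mathbb R}\Bigl|\,\mathrm{p.v.}\!\int_{\mathbb R}F(x+s)H(x-s)\frac{ds}s\Bigr|\,dx\le C\|F\|_{L_2}\|H\|_{L_2}.
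\end{equation}

\begin{Lemma}\label{bht}
Let $\mathbf v(m)$, $m\in\mathbb Z$, be vectors in a Hilbert space $\mathcal K$, and let $(f_k)$ be a finitely supported scalar sequence. Then
\[
\sum_n\Bigl\|\sum_{k\ne n}\frac{f_k\,\mathbf v(n+k)}{k-n}\Bigr\|^2\le C\sup_m\|\mathbf v(m)\|^2\sum_k|f_k|^2 .
\]
\end{Lemma}
\begin{proof}
By duality it is enough to prove, for finitely supported $h_n\in\mathcal K$, that
\begin{equation}\label{dual}
\sum_m\Bigl\|\sum_{k+n=m,\ k\ne n}\frac{f_kh_n}{k-n}\Bigr\|\le C\|f\|_{\ell_2}\|h\|_{\ell_2}.
\end{equation}
First let the $h_n$ be scalars. Take a smooth $\varphi\ge0$ supported in $[-\frac18,\frac18]$ and equal to one on $[-\frac1{16},\frac1{16}]$. Put $F=\sum f_k\varphi(\cdot-k)$ and $H=\sum h_n\varphi(\cdot-n)$. At $x=m/2+\eta$, $|\eta|\le\frac1{32}$, the inner integral in \eqref{LT} equals
\[
\sum_{k+n=m}f_kh_n\ \mathrm{p.v.}\!\int\frac{\varphi(\eta+t)\varphi(\eta-t)}{(k-n)/2+t}\,dt .
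\]
The numerator is even in $t$ and has integral $c(\eta)\ge\frac1{16}$. So the last integral is zero for $k=n$ and equals $2c(\eta)/(k-n)+O(|k-n|^{-2})$ otherwise. Since $\sum_{k\ne n}|f_kh_n||k-n|^{-2}\le C\|f\|\|h\|$, integration in $\eta$ and summation in $m$ give \eqref{dual}.

For vectors $h_n$ we use the Marcinkiewicz--Zygmund argument. Let $\zeta$ be a standard complex Gaussian vector in their span. Apply the scalar inequality to $(h_n,\zeta)$ and take expectations, using $\mathbb E|(e,\zeta)|=c\|e\|$ and $\mathbb E|(e,\zeta)|^2=\|e\|^2$.
\end{proof}

\section{Asymptotic formulas for solutions of the Dirac system}

In this section $Q$ satisfies (M), and $M=-i\sigma Q$. The fundamental matrix of $l_Q(y)=\lambda y$ is the solution of
\begin{equation}\label{Y}
Y(x,\lambda)=e^{i\lambda\sigma x}+\int_0^xe^{i\lambda\sigma(x-t)}\,dM(t)\,Y(t,\lambda).
\end{equation}
Successive approximations show that $Y$ is entire in $\lambda$ and that $|Y|\le\exp(\pi|\Im\lambda|+|M|[0,\pi])$. Since $M$ has zero trace, $\det Y=1$. Thus $Y^{-1}$ has the same entries as $Y$, up to order and sign. The functions $Y(x,0)\varphi(x)$ with $\varphi\in C_0^\infty((0,\pi);\mathbb C^2)$ belong to $\mathfrak D(L)$, so $L$ is densely defined.

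\begin{Lemma}\label{strip}
\textup{(a)} For each $r>0$ and each scalar $\varphi\in L_2[0,\pi]$,
\[
\sum_{n\in\mathbb Z}\ \max_{|z|\le r}\Bigl|\int_0^\pi\varphi(x)Y(x,2n+z)\,dx\Bigr|^2\le C_r\|\varphi\|^2 .
\]
\textup{(b)} Under \textup{(M$_0$)}, $Y(x,\lambda)=e^{i\lambda\sigma x}+o(1)$ as $\lambda\to\infty$ in any horizontal strip, uniformly in $x$.
\end{Lemma}
\begin{proof}
(a) Let $\lambda_n=2n+z_n$ with arbitrary $|z_n|\le r$. Expanding $e^{\pm iz_nx}$ in powers of $x$ and using Parseval's identity, we get
\[
\sum_n\Bigl|\int_t^\pi\varphi(x) e^{i\lambda_n\sigma x}dx\Bigr|^2\le C_r\|\varphi\|^2\qquad(0\le t\le\pi).
\]
By \eqref{Y},
\[
\int_0^\pi\varphi Y\,dx=\int_0^\pi\varphi e^{i\lambda\sigma x}dx+\int_0^\pi\Bigl(\int_t^\pi\varphi e^{i\lambda\sigma x}dx\Bigr)e^{-i\lambda\sigma t}\,dM(t)\,Y(t,\lambda).
\]
It remains to apply Minkowski's inequality.

(b) Put $Z=e^{-i\lambda\sigma x}Y$ and $\Upsilon(x)=\int_0^xe^{-i\lambda\sigma t}\,dM(t)\,e^{i\lambda\sigma t}$. Then $dZ=d\Upsilon\,Z$, so $Z$ and its variation are bounded in the strip. Integration by parts gives
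\[
Z(x)-I=\Upsilon(x)Z(x)-\int_0^x\Upsilon\,dZ .
\]
As $M$ has no atoms, the functions $\chi_{[0,x]}(t)e^{st}$ with $x\in[0,\pi]$ and $s$ in a bounded interval form a relatively compact set in $L_1(|M|)$. By \eqref{raj}, $\Upsilon\to0$ uniformly.
\end{proof}

Put $\mathcal M(\lambda)=U_0+U_\pi Y(\pi,\lambda)$ and $\Delta=\det\mathcal M$. The solutions of $(L-\lambda)y=f$ are given by
\begin{equation}\label{green}
\begin{gathered}
y(x)=Y(x,\lambda)\Bigl(c+i\int_0^xY^{-1}\sigma f\,dt\Bigr),\\
\mathcal M(\lambda)c=-iU_\pi Y(\pi,\lambda)\int_0^\pi Y^{-1}\sigma f\,dt .
\end{gathered}
\end{equation}
If $\Delta(\lambda)\ne0$, then $R(\lambda)$ exists and is an integral operator with a bounded kernel. If $\Delta(\lambda)=0$, then $\lambda$ is an eigenvalue and \emph{the range of $L-\lambda$ is not dense}. Indeed, a row $\xi\ne0$ with $\xi\mathcal M(\lambda)=0$ has $\xi U_\pi\ne0$ by the rank condition, so \eqref{green} imposes a nontrivial continuous linear condition on $f$.

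Far from the real axis we use the form \eqref{fold}. Let $\nu$ be the sum of the variation measure of $W$ and its reflection in $\pi/2$, and put
\[
\varepsilon(\tau)=e^{-\pi\tau}+\sup_x\int_0^\pi e^{-\tau|x-t|}\,d\nu(t).
\]
Since $\nu$ has no atoms, $\varepsilon(\tau)$ decreases to zero as $\tau\to\infty$.

\begin{Lemma}\label{far}
Let $\tau=\Im\lambda>0$ and $\varepsilon=\varepsilon(\tau)\le\frac12$. For any prescribed $u(0)$ and any $f\in\mathbb H$, the equation $-iu'(x)+W(x)u(\pi-x)=\lambda u(x)+f(x)$ has a unique solution. It satisfies
\begin{equation}\label{w}
\begin{gathered}
u(x)=e^{i\lambda x}u(0)+i\int_0^xe^{i\lambda(x-t)}f(t)\,dt+w(x),\\
\max|w|+\tau^{1/2}\|w\|\le4\varepsilon\bigl(|u(0)|+\tau^{-1/2}\|f\|\bigr).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{apriori}
|u(\pi)|+\tau^{1/2}\|u-e^{i\lambda x}u(0)\|\le5\varepsilon|u(0)|+4\tau^{-1/2}\|f\|.
\end{equation}
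\end{Lemma}
\begin{proof}
The equation is equivalent to the first line of \eqref{w} with
\[
w(x)=-i\int_0^xe^{i\lambda(x-t)}dW(t)\,u(\pi-t).
\]
The map $u\mapsto w$ is a contraction of $C[0,\pi]$, which gives existence and uniqueness.

Set $k_{dx}=1/\tau$ and $k_\nu=\varepsilon$, and let $\mu_1,\mu_2\in\{dx,\nu\}$. By the Schur test and the Cauchy--Schwarz inequality, the kernel $e^{-\tau(x-t)}\chi_{t<x}$ acts from $L_2(\mu_1)$ to $L_2(\mu_2)$ with norm at most $(k_{\mu_1}k_{\mu_2})^{1/2}$, and to bounded functions with norm at most $k_{\mu_1}^{1/2}$. As $\nu$ is symmetric,
\[
\|u\|_{L_2(\nu)}\le\varepsilon^{1/2}\bigl(|u(0)|+\tau^{-1/2}\|f\|\bigr)+\varepsilon\|u\|_{L_2(\nu)} .
\]
Both $\max|w|$ and $\tau^{1/2}\|w\|$ are at most $\varepsilon^{1/2}\|u\|_{L_2(\nu)}$. This proves \eqref{w}, and \eqref{apriori} follows.
\end{proof}

\section{The Dirac operator with zero potential and its singular perturbations}

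{\bf 3.1.} Let $U$ be regular. Write $S=e^{i\pi\Lambda}$, where the eigenvalues $\kappa_1,\kappa_2$ of $\Lambda$ have real parts in $(-1,1]$. Strong regularity means $\kappa_1\ne\kappa_2$. The substitution
\[
u(x)=e^{i\Lambda x}\sum_{k}h_ke^{2ikx}
\]
is an isomorphism between $\mathbb H$ and $\cH=\ell_2(\mathbb Z;\mathbb C^2)$. It transforms $L_{0,U}$ into $D+\Lambda$, where $(Dh)_k=2kh_k$. Thus the eigenvalues of $L_{0,U}$ are $2n+\kappa_j$. A bounded potential becomes the Hankel matrix
\begin{equation}\label{v}
\begin{gathered}
(Vh)_j=\sum_kv(j+k)h_k,\\
v(m)=\frac1\pi\int_0^\pi e^{-i\Lambda x}W(x)e^{i\Lambda(\pi-x)}e^{-2imx}dx .
\end{gathered}
\end{equation}
We call the matrices $v(m)$ the \emph{Fourier coefficients} of the potential. The formula makes sense for any distributions $q_1,q_2$ on $\mathbb R$ supported in $[0,\pi]$. For periodic conditions $\Lambda=0$, and any periodic distributions are allowed. For the Dirichlet conditions $y_1(0)=y_2(0)$, $y_1(\pi)=y_2(\pi)$ we have
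\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Lambda=\tfrac12(I-S),
\]
and the $v(m)$ are formed by the matrix elements used in \cite{MS}. To cover all these cases, we regard any sequence of $2\times2$ matrices $v(m)$ as a distribution potential.

Put
\[
\|h\|_{\pm,n}^2=\sum_k\la k-n\ra^{\pm1}|h_k|^2,\qquad\beta(m)^2=\sum_l\frac{|v(m+l)|^2}{\la l\ra},
\]
and let $\cH_\pm$ be the spaces with the norms $\|\cdot\|_{\pm,0}$. If $V:\cH_+\to\cH_-$ is bounded, we set $\mathbf L=D+\Lambda+V:\cH_+\to\cH_-$ and define $L$ as the restriction of $\mathbf L$ to $\{h:\mathbf Lh\in\cH\}$. This is the usual form sum, as in \cite{MS}. For bounded $Q$ it is the classical operator. If $\mathbf L-\lambda$ is an isomorphism for one $\lambda$, then $L$ is densely defined and has compact resolvent. In that case $\mathbf L-\lambda$ is an isomorphism exactly on the resolvent set, and we write $R(\lambda)$ for its inverse too.

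The second class of potentials is described by the following conditions.

\smallskip
\noindent(F) There are $\theta<1$ and $C_0$ such that, for all $n\in\mathbb Z$ and all finitely supported $h,g$,
\[
|(Vh,g)|\le[h]_n[g]_n,\qquad[h]_n^2=\sum_k\bigl(\theta|2k-2n|+C_0\bigr)|h_k|^2 .
\]
(F$_0$) Condition (F) holds, and $\beta(m)\to0$ as $|m|\to\infty$.

\smallskip
\noindent So (F) says that $V$ is form-bounded by $|D-2n|$ with relative bound less than one, uniformly in $n$. It implies $\|Vh\|_{-,n}\le C\|h\|_{+,n}$. Taking $h$ supported at $n$ we see that $\beta(2n)$ is bounded, and hence $\sup_m\beta(m)<\infty$. Condition (F) also holds for $V^*$, which has the same Hankel form, and, with a larger $C_0$, for $V_1=\Lambda+V$.

An explicit sufficient condition is given in terms of
\[
\omega(N)=\sup_{m}\Bigl(\frac1N\sum_{l=1}^N|v(m+l)|^2\Bigr)^{1/2}.
\]

\begin{Lemma}\label{omega}
If $\omega(N)=o(1/\log N)$, then \textup{(F)} holds with any $\theta>0$. If also $v(m)\to0$, then \textup{(F$_0$)} holds.
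\end{Lemma}
\begin{proof}
Since $\omega$ is unchanged by shifts of $v$, it suffices to treat $n=0$. Let $h^{(i)}$ be the restriction of the sequence $|h_k|$ to $2^i\le\la k\ra<2^{i+1}$, and put $\xi_i=2^{i/2}\|h^{(i)}\|_{\ell_2}$. Then $\|h^{(i)}\|_{\ell_1}\le2\xi_i$ and $\sum\xi_i^2\le\|h\|_{+,0}^2$. Define $g^{(j)}$ and $\eta_j$ in the same way.

Let $p=\max(i,j)$. The convolution $h^{(i)}*g^{(j)}$ is supported in an interval of $2^{p+3}$ integers. By Young's inequality its $\ell_2$ norm is at most $2\cdot2^{-p/2}\xi_i\eta_j$. Therefore
\[
|(Vh,g)|\le C\sum_{i,j\ge0}\omega(2^{p+3})\,\xi_i\eta_j .
\]
Given $\epsilon>0$, we have $\omega(2^{p+3})\le\epsilon/(1+p)$ for $p\ge p_0$. The matrix $(1+\max(i,j))^{-1}$ is bounded in $\ell_2$ by Hilbert's inequality. Hence
\[
|(Vh,g)|\le C\epsilon\|h\|_{+,0}\|g\|_{+,0}+C_\epsilon\|h\|\|g\|,
\]
and (F) follows by the Cauchy--Schwarz inequality. Finally,
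\[
\beta(m)^2\le\sum_{i\ge0}2^{-i}\sum_{\la l\ra<2^{i+1}}|v(m+l)|^2 .
\]
The $i$-th term is $O((1+i)^{-2})$ uniformly in $m$, and it tends to zero if $v(m)\to0$.
\end{proof}

{\bf 3.2.} In the next two lemmas (F) is assumed.

\begin{Lemma}\label{inverse}
There is $\alpha\ge4$ with the following property. Let $|\Re\lambda-2n|\le2$, and let $J\subset\mathbb Z$ satisfy $d:=\inf_{k\in J}|2k-\lambda|\ge\alpha$. Then the compression of $\mathbf L-\lambda$ to sequences supported in $J$ is invertible. Its inverse has norm at most $C$ from $\|\cdot\|_{-,n}$ to $\|\cdot\|_{+,n}$, and at most $C/d$ in $\cH$. The constant does not depend on $\lambda,n,J$.
\end{Lemma}
\begin{proof}
Let $\theta,C_0$ be the constants in (F) for $V_1$, and fix $\theta'\in(\theta,1)$. Since $|2k-2n|\le|2k-\lambda|+2$, for large $\alpha$ and $k\in J$ we have
\[
\theta|2k-2n|+C_0\le\theta'|2k-\lambda|,\qquad\la k-n\ra\le|2k-\lambda| .
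\]
So the compression equals $|D-\lambda|^{1/2}(X+B)|D-\lambda|^{1/2}$ with $X$ unitary and $\|B\|\le\theta'$. Both bounds follow.
\end{proof}

Let $E_k$ be the projection onto the $k$-th coordinate and $G_n=\sum_{k\ne n}E_k/(2k-2n)$. Put
\[
b_n(f)=\|V_1G_nf\|_{-,n}+\Bigl(\sum_k\la k-n\ra^{-3}|f_k|^2\Bigr)^{1/2},
\]
and define $b_n^*(f)$ in the same way with $V_1^*$.

\begin{Lemma}\label{bessel}
$\sum_n\bigl(b_n(f)^2+b_n^*(f)^2\bigr)\le C\|f\|^2$ for all $f\in\cH$.
\end{Lemma}
\begin{proof}
The second term of $b_n(f)$ is square summable in $n$, and it dominates $\|\Lambda G_nf\|_{-,n}$ up to a constant. It remains to estimate $\|VG_nf\|_{-,n}$, and by Fatou's lemma we may take $f$ finitely supported. We have
\[
\|VG_nf\|_{-,n}^2=\frac14\sum_l\Bigl|\sum_{k\ne n}\frac{\la l\ra^{-1/2}v(n+k+l)f_k}{k-n}\Bigr|^2 .
\]
For each entry $v_{ij}$ of $v$, apply Lemma \ref{bht} with $\mathcal K=\ell_2$ and $\mathbf v(m)=(\la l\ra^{-1/2}v_{ij}(m+l))_l$. These vectors have norms at most $\sup\beta<\infty$. The same proof works for $V_1^*$.
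\end{proof}

\section{The Dirac operator with regular boundary conditions}

{\bf 4.1.} We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $U$ be regular, and let the potential satisfy \textup{(M)} or \textup{(F)}.
\begin{itemize}
\item[(i)] The operator $L$ has compact resolvent and its spectrum lies in a horizontal strip. For suitable contours $\Gamma_n$, the ranges of the projections $P_n$ form a Riesz basis with parentheses of bounded size.
\item[(ii)] Under \textup{(M$_0$)} or \textup{(F$_0$)} the contours can be chosen so that, for large $|n|$, the rank of $P_n$ is two and the corresponding eigenvalues are
\[
\lambda_{n,j}=2n+\kappa_j+o(1),\qquad j=1,2 .
\]
If $U$ is strongly regular, the normalized root functions form a Riesz basis.
\end{itemize}
\end{Theorem}
\begin{proof}
We always take $\alpha>\max|\Im\kappa_j|$.

\textit{Step 1. Part \textup{(i)} under \textup{(M)}.} Let $l_Q(y)=\lambda y+f$ with $\tau=\Im\lambda$ large. As $A_0$ is invertible, $|u(0)|\le C(|U(y)|+|u(\pi)|)$. Together with \eqref{apriori} this gives
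\[
|u(0)|+|u(\pi)|+\tau^{1/2}\|u\|\le C\bigl(|U(y)|+\tau^{-1/2}\|f\|\bigr).
\]
Taking $f=0$ we get $|\mathcal M(\lambda)^{-1}|\le C$. Taking $U(y)=0$ we get $\|R(\lambda)\|\le C/\tau$. The lower half-plane is handled by reflection, since $A_\pi$ is invertible. So condition (a) of Lemma \ref{riesz} holds for large $\alpha$.

Lemma \ref{segments} applies to $d_n(z)=\Delta(2n+z)$ and yields contours $\Gamma_n$ on which $\mathcal M^{-1}$ is uniformly bounded. By \eqref{green}, the kernel of $R(\lambda)$ is uniformly bounded there. This gives (b). It also bounds the Hilbert--Schmidt norms of the $P_n$, and hence their ranks.

The term of \eqref{green} containing $\int_0^x$ is entire in $\lambda$ and does not contribute to $P_n$. Therefore
\[
|(P_nf,g)|\le C\max_{\Gamma_n}\Bigl|\int_0^\pi g^*Y\,dx\Bigr|\ \max_{\Gamma_n}\Bigl|\int_0^\pi Y^{-1}\sigma f\,dx\Bigr| ,
\]
and (c) follows from Lemma \ref{strip}(a).

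\textit{Step 2. The contours under \textup{(F)}.} Lemma \ref{inverse} with $J=\mathbb Z$ gives (a). Let $K_n=\diag(\la k-n\ra^{-1/2})$ and
\[
F_n(z)=K_n(\mathbf L-2n-z)K_n,\qquad z\in\Omega .
\]
These operators are uniformly bounded in $\cH$. Fix an integer $N\ge\alpha$ and split $F_n$ into blocks $F^{ij}$, where the index $1$ stands for $|k-n|\le N$ and the index $2$ for $|k-n|>N$. By Lemma \ref{inverse}, $G=(F^{22})^{-1}$ is analytic and uniformly bounded in $\Omega$. The Schur complement $\Phi_n=F^{11}-F^{12}GF^{21}$ is a uniformly bounded analytic matrix of fixed order. It is invertible exactly when $F_n$ is, and then
\begin{equation}\label{schur}
F_n^{-1}=\begin{pmatrix}\Phi_n^{-1}&-\Phi_n^{-1}F^{12}G\\-GF^{21}\Phi_n^{-1}&G+GF^{21}\Phi_n^{-1}F^{12}G\end{pmatrix}.
\end{equation}
In particular $|\Phi_n(i\alpha)^{-1}|\le C$, so Lemma \ref{segments} applies to $d_n=\det\Phi_n$. The norms with indices $n-1$ and $n$ are uniformly equivalent. We thus obtain contours such that
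\begin{equation}\label{pm}
\|R(\lambda)h\|_{+,n}\le C\|h\|_{-,n}\qquad(\lambda\in\Gamma_n).
\end{equation}
This gives (b). It also shows that $\|h\|_{+,n}\le C\|h\|$ on the range of $P_n$. So no nonzero element of this range vanishes for all $|k-n|\le C^2$, and the ranks are bounded.

\textit{Step 3. Condition \textup{(c)} under \textup{(F)}.} With $R_0=(D-\lambda)^{-1}$ we have on $\Gamma_n$
\[
R=R_0-R_0V_1R_0+R_0V_1RV_1R_0 .
\]
The only pole of $R_0$ inside $\Gamma_n$ is $2n$. By residues, the first two terms contribute $E_n-E_nV_1G_n-G_nV_1E_n$ to $P_n$. The form of this operator on $f,g$ is at most $3b_n(f)b_n^*(g)$ in modulus.

For $\lambda\in\Gamma_n$, the diagonal entries of $R_0(\lambda)-G_n$ are $O(\la k-n\ra^{-2})$. Hence
\[
\|V_1R_0(\lambda)f\|_{-,n}\le Cb_n(f),\qquad\|V_1^*R_0(\bar\lambda)g\|_{-,n}\le Cb_n^*(g).
\]
By \eqref{pm}, the form of the third term is at most $Cb_n(f)b_n^*(g)$. So $|(P_nf,g)|\le Cb_n(f)b_n^*(g)$, and Lemma \ref{bessel} gives (c). Part (i) is proved.

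\textit{Step 4. Part \textup{(ii)}.} Let $R^0$ be the resolvent of $L_{0,U}$. We claim that, as $|n|\to\infty$:
\begin{itemize}
\item $d_n\to d$ uniformly in $\Omega$, where the zeros of $d$ are the points $2k+\kappa_j\in\Omega$;
\item on compact subsets of $\Omega$ free of these points, $R(2n+z)-R^0(2n+z)$ is the sum of a function analytic in $\Omega$ and a term that is $o(1)$ in norm.
\end{itemize}
Under (M$_0$) this follows from Lemma \ref{strip}(b) and \eqref{green}. Under (F$_0$), the rows and columns of $K_nVK_n$ with $|k-n|\le N$ have norms $O(\beta(2n))=o(1)$. Thus $F^{12},F^{21}\to0$ and
\[
\Phi_n(z)\to\bigoplus_{|l|\le N}\la l\ra^{-1}(2l+\Lambda-z),
\]
and the claim follows from \eqref{schur}.

Choose $t\in(1,\frac32)$ with $t-2<\min\Re\kappa_j$. Then $d$ has no zeros on $\Re z=t$, so we may take $t_n=t$ for large $|n|$. For such $n$, all eigenvalues inside $\Gamma_n$ lie in arbitrarily small discs centred at $2n+\kappa_j$. The Riesz projections for these discs differ by $o(1)$ from those of $L_{0,U}$, so they have the same ranks. This gives the rank of $P_n$ and the asymptotic formula.

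If $\kappa_1\ne\kappa_2$, then for large $|n|$ the projection $P_n$ is the sum of two uniformly bounded Riesz projections of rank one. The angle between the two eigenvectors is therefore bounded below. Choosing any bases of root functions in the finitely many remaining subspaces, we obtain a Riesz basis.
\end{proof}

\begin{Corollary}\label{explicit}
For every regular $U$, both parts of Theorem \ref{main} hold if $v(m)\to0$ and $\omega(N)=o(1/\log N)$. In particular, they hold in each of the following cases:
\begin{itemize}
\item[(a)] $v\in\ell_p$ for some $p<\infty$;
\item[(b)] $v(m)=o(1/\log|m|)$;
\item[(c)] $q_1,q_2$ are distributions supported in $[0,\pi]$ whose Fourier transforms are $o(1/\log|\xi|)$ as $\xi\to\pm\infty$.
\end{itemize}
\end{Corollary}
\begin{proof}
Apply Lemma \ref{omega}. In case (a) we may take $p\ge2$, and then $\omega(N)\le N^{-1/p}\|v\|_{\ell_p}$. In case (b), separating the indices $|m|\le\sqrt N$ gives $\omega(N)^2\le CN^{-1/2}+o(\log^{-2}N)$. In case (c), the entries of $v(m)$ are sums of values at $\pm2m$ of convolutions of $\hat q_1,\hat q_2$ with fixed Schwartz functions, so (b) holds.
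\end{proof}

The potentials of \cite{MS} fall under (a). Case (b) includes distributions that belong to no Sobolev space $W_2^{-s}$ with $s<\frac12$.

\medskip
{\bf 4.2.} We now show that the condition on $\omega$ cannot be relaxed. The same example shows that uniformity in $n$ cannot be dropped from (F).

\begin{Theorem}\label{sharp}
Let $U$ be the Dirichlet conditions, which are strongly regular, and let $\frac12\le a<1$. There is a distribution potential supported inside $(0,\pi)$ such that
\[
\omega(N)=O(1/\log N),\qquad v(m)=O(\log^{-a}|m|),
\]
and the following holds. The map $V:\cH_+\to\cH_-$ is compact, and $L$ has compact resolvent. The spectrum of $L$ lies in no horizontal strip. The root functions form neither a basis nor a basis with parentheses of bounded size.
\end{Theorem}
\begin{proof}
Say that an operator has property $(\mathrm P_j)$ if it has $j+1$ different algebraically simple eigenvalues with $\Im\lambda>j$ whose unit eigenvectors satisfy $|(e,e')|>1-1/j$ pairwise. We construct $L$ with property $(\mathrm P_j)$ for every $j$.

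\textit{Step 1. A point interaction.} Write $q_1=i(p+r)$, $q_2=-i(p-r)$, $\xi=y_1+y_2$, $\eta=y_1-y_2$ and $t=x-\pi/2$. The eigenvalue problem becomes
\begin{equation}\label{xieta}
\xi'=i\lambda\eta+p\xi-r\eta,\qquad\eta'=i\lambda\xi-p\eta+r\xi,\qquad\eta|_{x=0}=\eta|_{x=\pi}=0 .
\end{equation}
Consider first $p=r=0$, with $\xi$ continuous and with a jump of $\eta$ equal to $s\xi$ at $t=0$. Take $s=2\tanh(\pi T/2)\in(0,2)$. The solution starting from $(\xi,\eta)=(1,0)$ has
\[
\eta|_{x=\pi}=\cos\tfrac{\pi\lambda}2\,\bigl(2i\sin\tfrac{\pi\lambda}2+s\cos\tfrac{\pi\lambda}2\bigr).
\]
This function has simple zeros at $\lambda_k=2k+iT$. Up to a constant factor and an error of modulus at most $e^{-\pi T/2}$, the eigenfunction $y$ equals $(0,e^{i\lambda_k|t|})^t$ for $t<0$ and $(e^{i\lambda_k|t|},0)^t$ for $t>0$. So for large $T=T_j$ the eigenvalues $\lambda_0,\dots,\lambda_j$ and their eigenfunctions satisfy the inequalities in $(\mathrm P_j)$.

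\textit{Step 2. Approximation by bounded potentials.} For large $\ell$ put $\rho=e^{-\ell}$ and $\delta=\exp(-\ell^{1/a})$. Let $Q_\ell$ be given by
\[
p=-\frac a{1-a}\,\frac{\chi_{\{\delta<|t|<\rho\}}}{t\log(1/|t|)},\qquad r=\frac s{2\delta\ell^2}\,\chi_{\{|t|<\delta\}} .
\]
The integral of $p$ is $\log\ell$ over $t<0$ and $-\log\ell$ over $t>0$. With $\phi=s\ell^{-2}$, the transfer matrix of \eqref{xieta} across $|t|\le\rho$ at $\lambda=0$ is
\[
\begin{pmatrix}\ell^{-1}&0\\0&\ell\end{pmatrix}
\begin{pmatrix}\cos\phi&-\sin\phi\\\sin\phi&\cos\phi\end{pmatrix}
\begin{pmatrix}\ell&0\\0&\ell^{-1}\end{pmatrix}
\longrightarrow\begin{pmatrix}1&0\\s&1\end{pmatrix}\qquad(\ell\to\infty).
\]
By Gronwall's inequality, the transfer matrices across subintervals of $|t|\le\rho$ are $O(\ell^2)$, and this persists if terms bounded uniformly in $\ell$ are added to the coefficients. By Duhamel's formula such terms change the transfer matrix by $O(\rho\ell^4)=o(1)$. They may include $\lambda$ from a compact set.

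The Fourier coefficients of $Q_\ell$ satisfy, with $C$ depending only on $a$,
\begin{equation}\label{coef}
|v_\ell(m)|\le\frac C{\max(\ell,\log\la m\ra)},\qquad|v_\ell(m)|\le\frac C{\delta\la m\ra}.
\end{equation}
Indeed, their entries are fixed linear combinations of the values of $\hat p,\hat r$ at $\pm2m$, $\pm(2m+1)$, $\pm(2m+2)$. The second bound holds because $p,r$ have variation $O(1/\delta)$. For $r$, the first bound follows from
\[
|\hat r(k)|\le2\ell^{-2}\min\bigl(1,(\delta|k|)^{-1}\bigr),\qquad\ell^2\ge\log(1/\delta).
\]
For $p$, split the integral $\int_\delta^\rho\frac{\sin kt}{t\log(1/t)}\,dt$, $k>0$, at $t=1/k$. The part with $t<1/k$ is at most $1/\max(\ell,\log k)$ in modulus. The other part occurs only when $\log k>\ell$, and it is at most $2/\log k$ by the second mean value theorem.

\textit{Step 3. Moving the approximation to high energy.} Let $Q^{(n)}$ have the entries $q_1e^{4inx}$ and $q_2e^{-4inx}$. Its coefficients are $v(m-2n)$. Multiplication by $e^{2in\sigma x}$ shows that $L_{Q^{(n)},U}$ is unitarily equivalent to $L_{Q,U}+2n$. Take $n=\lceil\delta^{-5}\rceil$. By \eqref{coef}, the squared Hilbert--Schmidt norm of $Q_\ell^{(n)}$ as a map $\cH_+\to\cH_-$ is at most
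\begin{equation}\label{small}
C\sum_{m,k}\frac{|v_\ell(m-2n)|^2}{\la k\ra\la m-k\ra}\le\frac C{\delta^2}\sum_m\frac1{\la m-2n\ra^2\la m\ra^{1/2}}\le C\delta^{1/2}.
\end{equation}

Let $\tilde Q$ be any fixed bounded off-diagonal potential, and let $T=T_j$. The operator with potential $\tilde Q+Q_\ell^{(n)}$ is unitarily equivalent to $2n$ plus the operator with potential $\tilde Q^{(-n)}+Q_\ell$. Let $\ell\to\infty$. Outside $|t|\le\rho$, the transfer matrices of the latter problem tend to the free ones by Lemma \ref{strip}(b). On $|t|\le\rho$ Step 2 applies, and the solutions have $L_2$ norm $O(\rho^{1/2}\ell^2)=o(1)$ there.

Hence the characteristic function, and the solution starting from $(1,0)$ as an element of $\mathbb H$, converge to those of Step 1, locally uniformly in $\lambda$. Simple zeros of the characteristic function are algebraically simple eigenvalues, by \eqref{green}. By Hurwitz's theorem, the operator with potential $\tilde Q+Q_\ell^{(n)}$ has property $(\mathrm P_j)$ for all large $\ell$.

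\textit{Step 4. Summation.} Property $(\mathrm P_j)$ is stable under perturbations of $V$ that are small as maps $\cH_+\to\cH_-$. This follows from the Neumann series for $(\mathbf L-\lambda)^{-1}$ on small circles around the eigenvalues. We build $Q=\sum_jQ_{\ell_j}^{(n_j)}$ inductively, using $T_j$ in the $j$-th term. Choose $\ell_j$ so large that:
\begin{itemize}
\item $n_j>4n_{j-1}$;
\item the $j$-th partial sum has property $(\mathrm P_j)$, with some radius of stability $\epsilon_j$;
\item the $j$-th term has norm less than $2^{-j}\min(1,\epsilon_1,\dots,\epsilon_{j-1})$.
\end{itemize}
This is possible by Step 3 and \eqref{small}. The sum $V:\cH_+\to\cH_-$ is compact, so $|D-i\tau|^{-1/2}V_1|D-i\tau|^{-1/2}\to0$ in norm as $\tau\to\infty$. Thus $L$ has compact resolvent, and it has all the properties $(\mathrm P_j)$.

For $|m-2n|>n$, the second bound in \eqref{coef} gives $|v_\ell(m-2n)|\le Cn^{-1/5}\la m\ra^{-3/5}$. Consequently
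\[
|v(m)|\le C\la m\ra^{-3/5}+C\sum_j\frac{\chi_{[n_j,3n_j]}(m)}{\max(\ell_j,\log\la m-2n_j\ra)} .
\]
The same estimates bound the Fourier transforms of the partial sums on the real line. So the series for $Q$ converges to a distribution supported near $\pi/2$.

The windows $[n_j,3n_j]$ are disjoint and $\log n_j\le C\ell_j^{1/a}$. Hence $v(m)=O(\log^{-a}|m|)$. To estimate $\omega(N)$, consider an interval of $N$ integers. The first term above lies in $\ell_2$. The windows with $n_j\le N$ contribute at most
\[
C\sum_{n_j\le N}\frac{n_j}{\log^2n_j}\le\frac{CN}{\log^2N}
\]
to the sum of squares. The interval meets at most one other window, which contributes at most $CN/\log^2N$. Thus $\omega(N)=O(1/\log N)$.

\textit{Step 5. Failure of the basis property.} Suppose that there is a basis with parentheses of size at most $d$. Its coordinate projections are uniformly bounded and commute with the resolvent. So each eigenvector for a simple eigenvalue lies in a single $H_n$. For $j\ge d$, two of the vectors $e,e'$ from $(\mathrm P_j)$ lie in different subspaces. A coordinate projection $P$ then satisfies $Pe=e$, $Pe'=0$, whence
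\[
\|P\|\ge\bigl(1-|(e,e')|^2\bigr)^{-1/2}\ge(j/2)^{1/2}.
\]
This is impossible for large $j$. An ordinary basis of root functions must contain multiples of all these eigenvectors, so it is excluded in the same way.
\end{proof}

\section{The Dirac operator with irregular boundary conditions}

A bounded operator $P$ \emph{commutes with} $L$ if $P\mathfrak D(L)\subset\mathfrak D(L)$ and $LP=PL$ on $\mathfrak D(L)$.

\begin{Theorem}\label{irregular}
Let $Q$ satisfy \textup{(M)}, and let $U$ be not regular. Then no sequence of finite-rank projections commuting with $L$ converges strongly to the identity.
\end{Theorem}
\begin{proof}
We use the form \eqref{fold}. After a reflection, if necessary, $\mathcal N=\ker A_0\ne\{0\}$. For large $\tau$ define an isometry $J_\tau:\mathcal N\to\mathbb H$ by
\[
J_\tau c=\gamma_\tau e^{-\tau x}c,\qquad\gamma_\tau\sim\sqrt{2\tau}.
\]
Let $\Pi_\tau=J_\tau J_\tau^*$ and $\varepsilon=\varepsilon(\tau)$. The constants below depend only on $U$.

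\textit{Step 1. For every $u\in\mathfrak D(L)$,}
\begin{equation}\label{near}
\|(I-\Pi_\tau)u\|\le C\bigl(\varepsilon\|u\|+\tau^{-1}\|(L-i\tau)u\|\bigr).
\end{equation}
Put $b=\tau^{-1/2}\|(L-i\tau)u\|$. Since $|u(0)|\le C\tau^{1/2}\|e^{-\tau x}u(0)\|$, estimate \eqref{apriori} gives $|u(0)|\le C(\tau^{1/2}\|u\|+b)$ for large $\tau$. The boundary conditions and \eqref{apriori} give
\[
\operatorname{dist}(u(0),\mathcal N)\le C|A_0u(0)|\le C|u(\pi)|\le C(\varepsilon|u(0)|+b).
\]
Using \eqref{apriori} once more, we get $\|(I-\Pi_\tau)u\|\le C\tau^{-1/2}(\varepsilon|u(0)|+b)$, and \eqref{near} follows.

\textit{Step 2. For every unit vector $c\in\mathcal N$ there is $u\in\mathfrak D(L)$ with}
\begin{equation}\label{quasi}
\|u-J_\tau c\|+\tau^{-1}\|(L-i\tau)u\|\le C\varepsilon .
\end{equation}
Apply Lemma \ref{far} with $\lambda=i\tau$, $u(0)=\gamma_\tau c$ and $f=\gamma_\tau\tau e^{-\tau(\pi-x)}\zeta$, where $\zeta\in\mathbb C^2$. By \eqref{w} and linearity,
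\[
\gamma_\tau^{-1}u(\pi)=\bigl(\tfrac i2I+B_1\bigr)\zeta+B_2c,\qquad|B_1|+|B_2|\le C\varepsilon .
\]
So $u(\pi)=0$ for some $\zeta$ with $|\zeta|\le C\varepsilon$. Since $A_0u(0)=0$, this $u$ belongs to $\mathfrak D(L)$. We have $\|f\|\le C\tau\varepsilon$, and \eqref{apriori} gives \eqref{quasi}.

\textit{Step 3.} Let $P$ be a finite-rank projection commuting with $L$, with $\|P\|\le K$. Apply \eqref{near} to $Pu$, where $u$ is taken from \eqref{quasi}. This gives $\|(I-\Pi_\tau)PJ_\tau\|\le CK\varepsilon$. Hence the operator $T_\tau=J_\tau^*PJ_\tau$ in $\mathcal N$ satisfies
\[
\|T_\tau-T_\tau^2\|=\|J_\tau^*P(I-\Pi_\tau)PJ_\tau\|\le CK^2\varepsilon(\tau).
\]
Choose $\tau_0$, depending on $K$ but not on $P$, so that the right-hand side is less than $\frac14$ for $\tau\ge\tau_0$. On the line $\Re z=\frac12$ we have $|z-z^2|\ge\frac14$. So $T_\tau$ has no eigenvalue on this line for $\tau\ge\tau_0$.

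The operator $T_\tau$ is continuous in $\tau$. It tends to zero as $\tau\to\infty$, because $J_\tau c\to0$ weakly and $P$ is compact. Therefore all eigenvalues of $J_{\tau_0}^*PJ_{\tau_0}$ have real part less than $\frac12$.

Suppose now that a sequence of such projections converges strongly to $I$. Their norms are bounded by a single $K$, so a single $\tau_0$ serves for all of them. But $J_{\tau_0}^*PJ_{\tau_0}$ tends to the identity of $\mathcal N$ along the sequence, a contradiction.
\end{proof}

\begin{Corollary}\label{criterion}
Let $Q$ satisfy \textup{(M)}; in particular, $Q$ may be any summable potential. The following are equivalent:
\begin{itemize}
\item[(a)] the boundary conditions are regular;
\item[(b)] the root functions of $L$ form a Riesz basis with parentheses of bounded size;
\item[(c)] the root functions of $L$ form a basis with parentheses.
\end{itemize}
\end{Corollary}
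\begin{proof}
By Theorem \ref{main}, (a) implies (b), and (b) clearly implies (c). Assume (c), and choose $\mu$ that is not an eigenvalue of any restriction $L|_{H_n}$. The range of $L-\mu$ contains every $H_n$, so it is dense. By the remark after \eqref{green}, $\Delta(\mu)\ne0$ and $R(\mu)$ exists. It maps each $H_n$ onto itself. Hence the partial sum projections of the basis commute with $R(\mu)$, and so with $L$. They have finite rank and converge strongly to $I$. By Theorem \ref{irregular}, the conditions are regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bonami, J. Bruna, \emph{On truncations of Hankel and Toeplitz operators}, Publ. Mat. \textbf{43} (1999), 235--250.

\bibitem{DM} P. Djakov, B. Mityagin, \emph{Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions}, Indiana Univ. Math. J. \textbf{61} (2012), 359--398.

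\bibitem{LT} M. Lacey, C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{LM1} A. A. Lunyov, M. M. Malamud, \emph{On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators}, J. Math. Anal. Appl. \textbf{441} (2016), 57--103.

\bibitem{LM2} A. A. Lunyov, M. M. Malamud, \emph{On transformation operators and Riesz basis property of root vectors system for $n\times n$ Dirac type operators. Application to the Timoshenko beam model}, arXiv:2112.07248.

\bibitem{LM3} A. A. Lunyov, M. M. Malamud, \emph{On the trace formulas and completeness property of root vectors systems for $2\times2$ Dirac type operators}, arXiv:2312.15933.

\bibitem{Ma} A. S. Makin, \emph{On two-point boundary value problems for the Sturm--Liouville operator}, arXiv:1512.06584.

\bibitem{MO} M. M. Malamud, L. L. Oridoroga, \emph{On the completeness of the system of root vectors for first-order systems}, arXiv:1109.3683.

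\bibitem{MM} A. S. Markus, V. I. Matsaev, \emph{Comparison theorems for spectra of linear operators and spectral asymptotics}, Trudy Moskov. Mat. Obshch. \textbf{45} (1982), 133--181.

\bibitem{Mi} A. Minkin, \emph{Resolvent growth and Birkhoff-regularity}, J. Math. Anal. Appl. \textbf{323} (2006), 387--402.

\bibitem{MS} B. Mityagin, P. Siegl, \emph{Eigensystems of Dirac operators with singular potentials}, arXiv:2608.00865.

\bibitem{SSa} A. M. Savchuk, I. V. Sadovnichaya, \emph{The Riesz basis property with brackets for Dirac systems with summable potentials}, J. Math. Sci. \textbf{233} (2018), 514--540.

\bibitem{SS} A. M. Savchuk, A. A. Shkalikov, \emph{The Dirac operator with complex-valued summable potential}, Math. Notes \textbf{96} (2014), 777--810.

\bibitem{Sh} A. A. Shkalikov, \emph{Regular spectral problems for systems of ordinary differential equations of the first order}, Russian Math. Surveys \textbf{76} (2021), 939--941.

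\end{thebibliography}

\end{document}
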